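\documentclass{scrartcl}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sTor}{\mathcal{T}or}
\newcommand{\Cech}{\check{\mathcal{C}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Dcoh}{\mathbf{D}^b\mathrm{coh}}
\newcommand{\DMF}{\mathbf{D}\mathrm{MF}^\Gamma}
\newcommand{\MF}{\mathrm{MF}^\Gamma}
\newcommand{\DBr}{\mathrm{DBr}^\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
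\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{An elementary approach to Shipman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of I. Shipman, parallel to one of M. U. Isik, identifies the bounded derived category of the zero scheme $Z$ of a regular section of a vector bundle with the category of graded D-branes on the dual bundle. I give a short, self-contained proof. The restriction of a graded D-brane to the zero section is an ordinary complex, and the canonical truncations of this complex lift to the D-brane. The resulting finite filtration builds the D-brane out of coherent sheaves on $Z$. Full faithfulness follows from one Koszul complex and a degree bound. The proof needs no compact generation, idempotent completion, Koszul duality theorem or adjoint functor.
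\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to give a direct proof of Theorem 3.4 of \cite{Sh}, the main equivalence of that paper. We first fix the notation needed to state it. Let $Y$ be a nonsingular quasiprojective variety over $\mathbb{C}$, let $\cV$ be a vector bundle on $Y$, and let $s$ be a section of $\cV$ with zero scheme $Z$. We assume that $s$ is regular, so that the codimension of $Z$ is the rank of $\cV$. Let $p:S\to Y$ be the total space of $\cV^\vee$. Pairing with $s$ is a function $F$ on $S$. The group $\Gamma=\mathbb{C}^\times$ scales the fibers of $p$, with the normalization that fiberwise linear functions have weight two.

A \emph{graded D-brane} is a $\Gamma$-equivariant vector bundle on $S$ with an endomorphism of weight one whose square is $F$. Graded D-branes form a category $\DMF(S,F)$, whose morphisms are recalled in Section \ref{s.const}. Let $i:p^{-1}(Z)\to S$ be the inclusion, and write $p$ also for the projection $p^{-1}(Z)\to Z$.

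\begin{thm*}[3.4 \cite{Sh}]
The functor $\Phi=i_*p^*$ is an equivalence from $\Dcoh(Z)$ onto $\DMF(S,F)$.
\end{thm*}

\begin{rmk}
We prove the theorem in this form. The scheme $Z$ may be singular or nonreduced, and no direct summands are adjoined to $\DMF(S,F)$.
\end{rmk}

Most of the work in \cite{Sh} goes into essential surjectivity. Shipman adapts a theorem of Positselski \cite{Po} to show that graded D-branes compactly generate a category of quasicoherent objects. He shows by a support argument that the right orthogonal to the image of $\Phi$ vanishes. He then concludes from Neeman's description of compact objects \cite{N} and the idempotent completeness of $\Dcoh(Z)$.

We replace all of these steps by one filtration. View a graded D-brane $(E,d)$ as a graded module over $\Sym\cV$, and let $E_n$ be the submodule generated by
\begin{equation}\label{filtration}
E^{<n}\qquad\text{and}\qquad \{x\in E^n : dx\in \cV\cdot E^{n-1}\}.
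\end{equation}
It is stable under $d$. Modulo a contractible subobject, $E_n/E_{n-1}$ is $\Phi$ applied to the $n$-th cohomology sheaf of the complex $E|_Y$, placed in degree $n$. So every graded D-brane is a finite iterated extension of objects in the image of $\Phi$.

For full faithfulness, a Koszul complex computes morphisms out of vector bundles restricted from $Y$. When $Z$ is singular these do not generate $\Dcoh(Z)$ in finitely many steps, and \cite{Sh} appeals to infinite direct sums. We observe instead that $\Phi(G)$ can be replaced by a graded D-brane without raising the degrees of its generators. As a result, the far end of a resolution of $G$ contributes no morphisms to a given object, either before or after applying $\Phi$.

Section \ref{s.const} recalls the definitions and proves two standard lemmas. Section \ref{s.vb} contains the proof of the theorem. Section \ref{s.app} records how it combines with a theorem of Segal to give Orlov's theorem for Calabi-Yau hypersurfaces. Sections \ref{s.const} and \ref{s.vb} assume only textbook facts about coherent sheaves, Koszul complexes and Verdier quotients.

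\begin{rmk}
Several other routes to the theorem and its variants are known. Isik \cite{Is} obtains the version for singularity categories from the linear Koszul duality of Mirkovi\'c and Riche \cite{MR} for sheaves of DG algebras. Toda \cite[Theorem 2.3.3]{T} and Martin \cite{M} (see also \cite{LiP}) establish Koszul dualities in which $\cO_Z$ is replaced by the Koszul DG algebra of $s$. Burke and Stevenson \cite[\S 7]{BS} deduce the affine case from Orlov's semiorthogonal decompositions, using local cohomology and Grothendieck duality. An earlier relative, for projective bundles, is \cite[Theorem 2.1]{Or1}, and Hirano \cite{Hi} extends the theorem to group actions and potentials on $Y$. We do not treat nonregular sections or potentials on $Y$. For the theorem above, the gain is that we never introduce a DG algebra or a functor in the opposite direction. There is therefore no unit or counit to analyze, and no need to prove that an inverse functor has bounded coherent values.
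\end{rmk}

\begin{rmk}
Several ingredients are borrowed. Lemma \ref{cokernel} is the cokernel construction of Eisenbud \cite{E}, and the fact that $E|_Y$ has cohomology on $Z$ reflects the higher homotopies of \cite[\S 7]{E}. Versions of Lemma \ref{hom} appear in \cite{Sh,LP,BW}. The Koszul D-brane and the computation in Lemma \ref{koszul} are those of \cite{Sh}. The contractible covers in Lemma \ref{syzygy} are used in \cite{Po,Sh}; we add the degree bound, which permits a way-out argument in the sense of \cite[I.7]{Ha}. The closest precedent I know for \eqref{filtration} is Orlov's device of cutting a complex of graded projective modules according to the degrees of its generators \cite{Or2}, \cite[\S 3]{BS}. There the differential preserves degrees. Here it raises them, which is the reason for the condition on $x$. The contribution of this note is the use of \eqref{filtration} and the degree bound to prove the theorem.
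\end{rmk}

\section{The category of graded D-branes}\label{s.const}

Put $\cA=p_*\cO_S=\Sym\cV$, with $\cV$ in degree two. This algebra is flat over $\cO_Y$ and lives in even, nonnegative degrees. The function $F$ is the section $s$ of $\cA^2=\cV$. Since $p$ is affine, a $\Gamma$-equivariant quasicoherent sheaf on $S$ is the same as a graded quasicoherent $\cA$-module $M=\bigoplus M^n$, and we work with these modules on $Y$ throughout. Tensor products are over $\cO_Y$.

\begin{dfn}[Curved sheaf]
A \emph{curved sheaf} is a graded quasicoherent $\cA$-module with an $\cA$-linear endomorphism $d$ of degree one such that $d^2=F$. It is a \emph{graded D-brane} if it is locally free of finite rank as a sheaf on $S$.
\end{dfn}

The homogeneous $\cA$-linear maps between two curved sheaves form a complex of sheaves $\sHom(M,N)$ on $Y$, with differential $f\mapsto df-(-1)^{\deg f}fd$. The homotopy category $\Ho$ of curved sheaves has as morphisms the zeroth cohomology of the complex of global sections of $\sHom(M,N)$. It is triangulated by the usual cones and the shift $M[1]^n=M^{n+1}$, $d_{M[1]}=-d_M$. A bounded complex of curved sheaves has a totalization, formed as for a bicomplex.

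\begin{dfn}[Derived category]
The \emph{acyclic} objects form the smallest thick subcategory of $\Ho$ that is closed under direct sums and contains the totalizations of bounded exact complexes. We write $\bD$ for the Verdier quotient of $\Ho$ by the acyclic objects. The category $\DMF(S,F)$ is the full subcategory of $\bD$ of objects isomorphic to graded D-branes.
\end{dfn}

These are the definitions of \cite{Sh}, where $\bD$ is called $\mathbf{D}\mathrm{Qcoh}^\Gamma(S,F)$, except that we have closed $\DMF(S,F)$ under isomorphism. A short exact sequence of curved sheaves gives a distinguished triangle in $\bD$, because its totalization is acyclic.

Since $\cA$ is even, the even and odd parts of a curved sheaf are $\cA$-submodules, and $d$ maps each into the other.

\begin{lma}\label{cokernel}
Let $N=N'\oplus N''$ be the decomposition of a curved sheaf by parity, in either order, and suppose that $d$ is injective on $N'$. Then $N''/dN'$ is a curved sheaf with zero differential, and the projection $N\to N''/dN'$ is an isomorphism in $\bD$.
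\end{lma}
\begin{proof}
The kernel $N'\oplus dN'$ is stable under $d$, since $d^2N'=FN'\subset N'$. It is contracted by the homotopy which is $d^{-1}$ on $dN'$ and zero on $N'$. The quotient lives in a single parity, so its differential vanishes.
\end{proof}

Fix a finite affine open cover of $Y$. We write $\HH^\bullet(Y,-)$ for the hypercohomology of a complex of quasicoherent sheaves, computed by the alternating \v{C}ech complex of this cover. The \v{C}ech degree is bounded, so unbounded complexes cause no difficulty.

\begin{lma}\label{hom}
Let $E$ be a graded D-brane. For every curved sheaf $N$ there is an isomorphism
\[ \Hom_{\bD}(E,N)\cong \HH^0(Y,\sHom(E,N)), \]
natural in $N$, which sends a closed morphism $E\to N$ to its cohomology class.
\end{lma}
\begin{proof}
Denote the right side by $h(N)$, and let $\alpha_N:\Hom_{\Ho}(E,N)\to h(N)$ be the natural map. The functor $\sHom(E,-)$ is exact and commutes with direct sums, so it takes acyclic objects to exact complexes. Hence $h$ inverts morphisms with acyclic cone.

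Let $\Cech N$ be the totalization of the \v{C}ech resolution of $N$ by sheaves. The map $N\to\Cech N$ has acyclic cone. The terms of $\sHom(E,\Cech N)$ are finite sums of direct images of quasicoherent sheaves from affine open sets. They have no higher cohomology, so $\alpha_{\Cech N}$ is bijective.

Now $\Hom_{\bD}(E,N)$ is the filtered colimit of $\Hom_{\Ho}(E,M)$ over the maps $N\to M$ with acyclic cone. Composing with $M\to\Cech M$ shows that those $M$ for which $\alpha_M$ is bijective are cofinal. So $\alpha$ identifies the colimit with $\varinjlim h(M)=h(N)$.
\end{proof}

\section{The equivalence for a vector bundle and section}\label{s.vb}

Let $\cI\subset\cO_Y$ be the ideal of $Z$. If $y_1,\dots,y_r$ is a local basis of $\cV$ and $s=\sum s_ay_a$, then $\cI=(s_1,\dots,s_r)$. Thus, for a quasicoherent sheaf $G$ on $Y$,
\begin{equation}\label{killed}
F \text{ annihilates } \cA\otimes G \quad\Longleftrightarrow\quad \cI G=0.
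\end{equation}
For a bounded complex $G$ of coherent sheaves on $Z$, the curved sheaf $i_*p^*G$ is
\[ \Phi(G)=(\cA\otimes G,\ 1\otimes d_G), \]
with the total grading. This construction respects homotopies, shifts and cones. If $G$ is exact, then $\Phi(G)$ is the totalization of the exact complex of curved sheaves $(\cA\otimes G^n,0)$. So we have a triangulated functor $\Phi:\Dcoh(Z)\to\bD$.

For a curved sheaf $M$, let $\ol M=M/\cV M$ be its restriction to the zero section. This is an ordinary complex, because $F$ is a section of $\cV$. If $E$ is a graded D-brane, then $\ol E$ is a bounded complex of vector bundles on $Y$. The following proposition is the main step.

\begin{prop}\label{truncation}
Let $E$ be a graded D-brane. The sheaves $\cH^n(\ol E)$ are coherent $\cO_Z$-modules, and $E$ has a finite increasing filtration by curved subsheaves $E_n$ with surjections
\[ E_n/E_{n-1}\longrightarrow \Phi\bigl(\cH^n(\ol E)[-n]\bigr) \]
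that are isomorphisms in $\bD$.
\end{prop}
\begin{proof}
Let $C^n\subset\ol E^n$ be the sheaf of cocycles. Its preimage in $E^n$ is
\[ \widetilde C^n=\{x\in E^n: dx\in\cV E^{n-1}\}. \]
Let $E_n$ be the $\cA$-submodule generated by $E^{<n}$ and $\widetilde C^n$. It contains $E_{n-1}$, and it is stable under $d$ because
\[ d(E^{<n-1})\subset E^{<n},\qquad d(E^{n-1})\subset \widetilde C^n,\qquad d(\widetilde C^n)\subset \cV E^{n-1}. \]
The middle inclusion holds since $d^2=F$.

Over an affine open subset of $Y$, choose a graded $\cO_Y$-linear splitting of $E\to\ol E$. The induced map $\cA\otimes\ol E\to E$ is surjective by the graded Nakayama lemma. Both sides are locally free of the same rank, so it is an isomorphism of graded modules. It identifies $E_n$ with $\cA\otimes(\ol E^{<n}\oplus C^n)$. Hence $E_n=0$ for $n\ll0$, $E_n=E$ for $n\gg 0$, and
\begin{equation}\label{quotient}
E_n/E_{n-1}\;\cong\;\bigl(\cA\otimes(\ol E^{n-1}/C^{n-1})\bigr)\ \oplus\ \bigl(\cA\otimes C^n\bigr).
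\end{equation}
Two lifts of a section of $\ol E^{n-1}$ or $\ol E^n$ differ by a section of $\cV E^{\le n-2}\subset E_{n-1}$. So \eqref{quotient} does not depend on the splitting, and it holds globally.

The two summands in \eqref{quotient} are generated in degrees $n-1$ and $n$, so they are the two parity components. On the generators of the first summand, $d$ is the injection $\bar d:\ol E^{n-1}/C^{n-1}\to C^n$. By $\cA$-linearity, $d=1\otimes\bar d$ on the whole first summand. Since $\cA$ is flat, this map is injective, and its cokernel is $\cA\otimes\cH^n(\ol E)$, generated in degree $n$. By Lemma \ref{cokernel}, the projection onto this cokernel is an isomorphism in $\bD$. The cokernel has zero differential, so $F=d^2$ annihilates it, and $\cI\,\cH^n(\ol E)=0$ by \eqref{killed}.
\end{proof}

We turn to morphisms, starting with those out of a vector bundle restricted from $Y$.

\begin{lma}\label{koszul}
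Let $P$ be a vector bundle on $Y$. For every $H\in\Dcoh(Z)$, the map
\[ \Phi:\Hom_{\Dcoh(Z)}(P|_Z,H)\to\Hom_{\bD}(\Phi(P|_Z),\Phi(H)) \]
is bijective.
\end{lma}
\begin{proof}
Consider the graded D-brane
\[ K=\cA\otimes\ext^\bullet\cV^\vee\otimes P,\qquad d=\iota_s+\sum_a y_a\,\xi_a\wedge(-). \]
Here $\cV^\vee$ has degree $-1$, $\iota_s$ is contraction with $s$, and $\xi_a$ is the basis dual to $y_a$. Then $\ol K$ is the Koszul complex of $s$ tensored with $P$. It lives in degrees $\le 0$, and it resolves $P|_Z$ because $s$ is regular. In Proposition \ref{truncation} we therefore have $K_0=K$, and $K_{-1}\cong0$ in $\bD$. So the projection $\epsilon:K\to\Phi(P|_Z)$ is an isomorphism in $\bD$.

For a bounded complex $H$ of coherent sheaves on $Z$ we have
\[ \sHom(K,\Phi(H))=(\cA\otimes\ext^\bullet\cV)\otimes(P^\vee\otimes H). \]
The term $\iota_s$ contributes nothing to the differential, since $\cI H=0$. Up to signs, the right side is thus a tensor product of complexes in which the first factor has the Koszul differential
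\[ \Sym^k\cV\otimes\ext^j\cV\to\Sym^{k+1}\cV\otimes\ext^{j-1}\cV. \]
This factor splits according to the value of $j+k$. The summand with $j+k=0$ is $\cO_Y$. Every other summand is a bounded exact complex of vector bundles. It is therefore locally contractible, and it stays exact after tensoring with $P^\vee\otimes H$. It follows that
\[ P^\vee\otimes H\to\sHom(K,\Phi(H)),\qquad f\mapsto\Phi(f)\circ\epsilon, \]
is a quasi-isomorphism. Taking $\HH^0$ and using Lemma \ref{hom}, we obtain a bijection
\[ \Hom_{\Dcoh(Z)}(P|_Z,H)=\HH^0(Y,P^\vee\otimes H)\longrightarrow\Hom_{\bD}(K,\Phi(H)). \]
It is natural for chain maps in $H$, hence for all morphisms of $\Dcoh(Z)$, and for $H=P|_Z$ it sends $\id$ to $\epsilon$. By Yoneda's lemma it is $f\mapsto\Phi(f)\circ\epsilon$. Since $\epsilon$ is invertible, the lemma follows.
\end{proof}

The next lemma shows that $\Phi$ takes values in $\DMF(S,F)$. The same argument gives the degree bound.

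\begin{lma}\label{syzygy}
Let $G$ and $H$ be bounded complexes of coherent sheaves on $Z$, with $G$ in degrees $\le m$ and $H$ in degrees $>m$. Then $\Phi(G)$ is isomorphic in $\bD$ to a graded D-brane generated in degrees $\le m$, and $\Hom_{\bD}(\Phi(G),\Phi(H))=0$.
\end{lma}
\begin{proof}
Consider curved sheaves $M$, coherent on $S$, such that
\begin{equation}\label{good}
\ol M^{\,>m}=0\qquad\text{and}\qquad \sTor_j^{\cA}(M,\cO_Y)=0\ \text{ for } j>0.
\end{equation}
The first condition says that $M$ is generated in degrees $\le m$. Both conditions hold for $\Phi(G)=\cA\otimes G$, the second because $\cA$ is flat over $\cO_Y$.

Given such an $M$, choose a graded vector bundle $P$ on $Y$, in degrees $\le m$, that surjects onto the coherent $\cO_Y$-module $M^{\le m}$. Put
\[ Q=\bigl(\cA[t]/(t^2-F)\bigr)\otimes P,\qquad \deg t=1,\qquad d_Q=t. \]
This graded D-brane is contracted by the homotopy $a+tb\mapsto b$, where $a,b\in\cA\otimes P$. Letting $t$ act on $M$ by $d$ gives an exact sequence of curved sheaves
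\[ 0\to M'\to Q\to M\to 0, \]
so $M\cong M'[1]$ in $\bD$. The long exact sequence of $\sTor^{\cA}(-,\cO_Y)$ shows that the higher Tor sheaves of $M'$ vanish and that $\ol{M'}$ embeds in $\ol Q$, which lives in degrees $\le m+1$. Thus $M'[1]$ again satisfies \eqref{good}.

Starting from $\Phi(G)$, repeat this step $\dim S$ times. The result $E$ is a $(\dim S)$-th syzygy sheaf on the nonsingular variety $S$, so it is locally free. This proves the first claim. Since $E$ is generated in degrees $\le m$ and $\Phi(H)$ vanishes in those degrees, the complex $\sHom(E,\Phi(H))$ is zero in degrees $\le0$. The second claim now follows from Lemma \ref{hom}.
\end{proof}

\begin{thm}\label{main}
The functor $\Phi=i_*p^*$ is an equivalence from $\Dcoh(Z)$ onto $\DMF(S,F)$.
\end{thm}
\begin{proof}
Let $G$ and $H$ be bounded complexes of coherent sheaves on $Z$, and choose $m$ so that both live in degrees $>m$. Every coherent sheaf on $Z$ is a quotient of a vector bundle restricted from $Y$, so $G$ has a bounded above resolution by such bundles. Let $L$ be the subcomplex formed by the terms of this resolution in degrees $\ge m$. There is a distinguished triangle
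\[ T[-1]\to L\to G\to T \]
in which $T$ is a coherent sheaf placed in degree $m-1$. Both $T$ and $T[-1]$ live in degrees $\le m$, so they have no nonzero morphisms to $H$. By Lemma \ref{syzygy} this remains true after applying $\Phi$. Hence the horizontal arrows in the commutative square
\[
\begin{array}{ccc}
\Hom(G,H)&\longrightarrow&\Hom(L,H)\\
\downarrow&&\downarrow\\
\Hom(\Phi(G),\Phi(H))&\longrightarrow&\Hom(\Phi(L),\Phi(H))
\end{array}
\]
are bijective. The right arrow is bijective by Lemma \ref{koszul}, applied to all shifts of $H$, together with the five lemma and induction on the number of terms of $L$. So the left arrow is bijective, and $\Phi$ is fully faithful.

The essential image of a fully faithful triangulated functor is closed under extensions. By Proposition \ref{truncation}, the essential image of $\Phi$ therefore contains every graded D-brane. By Lemma \ref{syzygy}, it is contained in $\DMF(S,F)$.
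\end{proof}

\begin{rmk}
Under the equivalence, the filtration $E_n$ becomes the tower of canonical truncations. In particular, the complex on $Z$ corresponding to a graded D-brane $E$ has cohomology sheaves $\cH^n(\ol E)$.
\end{rmk}

\begin{rmk}
The ground field played no role. In the language of graded modules, the proof applies unchanged to a regular section on any separated regular Noetherian scheme of finite dimension on which every coherent sheaf is a quotient of a vector bundle.
\end{rmk}

\section{Recovering Orlov's theorem}\label{s.app}

We close with the application for which the theorem was proved in \cite{Sh}. It is phrased using the DG category $\DBr(S,F)$ of graded D-branes, in which the morphisms from $E$ to $E'$ form the \v{C}ech complex of $\sHom(E,E')$. The homotopy category of $\DBr(S,F)$ is equivalent to $\DMF(S,F)$. Indeed, cup product makes $E\mapsto\Cech E$ a DG functor to curved sheaves. On $H^0$ it induces the map $\Hom_{\Ho}(E,\Cech E')\to\Hom_{\bD}(E,\Cech E')$, which is bijective by the proof of Lemma \ref{hom}.

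Let $X\subset\PP^n$ be a nonsingular hypersurface cut out by a form $W$ of degree $n+1$. Take $Y=\PP^n$, $\cV=\cO(n+1)$ and $s=W$, so that $Z=X$ and $S$ is the canonical bundle $K_{\PP^n}$. Let $\MF(W)$ be the homotopy category of graded matrix factorizations of $W$, which are the graded D-branes on the orbifold $[\mathbb{A}^{n+1}/\mu_{n+1}]$. As in \cite{Sh}, we quote the following case of Segal's theorem.

\begin{thm*}[3.3 \cite{Se}]
The homotopy category of $\DBr(K_{\PP^n},F)$ is equivalent to $\MF(W)$, by a family of equivalences indexed by the integers.
\end{thm*}

Composing with Theorem \ref{main} gives the Calabi-Yau case of Orlov's theorem \cite{Or2}.

\begin{cor}
For $X$ and $W$ as above, there are equivalences $\Dcoh(X)\simeq\MF(W)$ indexed by the integers.
\end{cor}

\begin{thebibliography}{Or2}

\bibitem[BS]{BS} J. Burke and G. Stevenson, \emph{The derived category of a graded Gorenstein ring}, arXiv:1507.00830.

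\bibitem[BW]{BW} J. Burke and M. E. Walker, \emph{Matrix factorizations over projective schemes}, Homology Homotopy Appl. \textbf{14} (2012), no.~2, 37--61.

\bibitem[E]{E} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Hi]{Hi} Y. Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau-Ginzburg models}, Compos. Math. \textbf{153} (2017); arXiv:1602.04769.

\bibitem[Is]{Is} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013); arXiv:1011.1484.

\bibitem[LP]{LP} K. H. Lin and D. Pomerleano, \emph{Global matrix factorizations}, Math. Res. Lett. \textbf{20} (2013).

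\bibitem[LiP]{LiP} J. Liu and J. Pollitz, \emph{Classifying thick subcategories over a Koszul complex via the curved BGG correspondence}, arXiv:2502.13806.

\bibitem[M]{M} A. A. Martin, \emph{Curved BGG correspondence}, Ph.D. thesis, University of Nebraska--Lincoln, 2021.

\bibitem[MR]{MR} I. Mirkovi\'c and S. Riche, \emph{Linear Koszul duality}, Compos. Math. \textbf{146} (2010).

\bibitem[N]{N} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

\bibitem[Or1]{Or1} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau-Ginzburg models}, Sb. Math. \textbf{197} (2006).

\bibitem[Or2]{Or2} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, arithmetic, and geometry: in honor of Yu. I. Manin, Vol.~II, Birkh\"auser, 2009.

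\bibitem[Po]{Po} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011).

\bibitem[Se]{Se} E. Segal, \emph{Equivalences between GIT quotients of Landau-Ginzburg B-models}, Comm. Math. Phys. \textbf{304} (2011).

\bibitem[Sh]{Sh} I. Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. \textbf{148} (2012); arXiv:1012.5282.

\bibitem[T]{T} Y. Toda, \emph{Categorical Donaldson-Thomas theory for local surfaces}, arXiv:1907.09076.

\end{thebibliography}

\end{document}
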